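\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Cl}{(\ast)}
\newcommand{\Fin}{(\ast_{\mathrm{fin}})}

\begin{document}

\title[Hyperspaces and countable powers]{A space whose hyperspace is countably compact and whose countable power is not pseudocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a ZFC example of a Hausdorff space $X$ such that all finite powers of the Vietoris hyperspace $2^X$ are countably compact, although $X^\omega$ is not even pseudocompact. We also give a ZFC example of a Tychonoff space $X$ such that all finite powers of $2^X$ are pseudocompact and $X^\omega$ is not. Under CH or MA, the first example can be made Tychonoff. This answers the remaining direction of a question asked by Ginsburg in 1975.
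\end{abstract}

\maketitle

Our terminology follows \cite{engelking}, except that no separation axiom is included in countable compactness or pseudocompactness. A space is \emph{feebly compact} if every locally finite family of non-empty open sets is finite. Countably compact spaces are feebly compact, and feebly compact spaces are pseudocompact.

\begin{definition}
The \emph{hyperspace} $2^X$ of a space $X$ is the set of non-empty closed subsets of $X$, with the topology generated by the sets $\{F:F\subseteq U\}$ and $\{F:F\cap U\neq\varnothing\}$ for $U$ open in $X$.
\end{definition}

Ginsburg \cite{ginsburg} showed that if $X$ is Tychonoff and $2^X$ is countably compact (respectively, pseudocompact), then so is every finite power of $X$. He asked whether there is any relation between the countable compactness (pseudocompactness) of $2^X$ and that of $X^\omega$. It is known that these properties do not pass from $X^\omega$ to $2^X$: see Cao, Nogura and Tomita \cite{cao} for countable compactness, and Hru\v{s}\'ak, Hern\'andez-Hern\'andez and Mart\'{\i}nez-Ruiz \cite{hrusak} for pseudocompactness. In the other direction, the known results are positive. Both properties pass from $2^X$ to $X^\omega$ when $X$ is homogeneous and Tychonoff (see \cite{cao}), and pseudocompactness does when $\omega\subseteq X\subseteq\beta\omega$ (see \cite{ortiz}). As far as we know, no counterexample has been found for either property, even consistently.

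We will show in ZFC that neither property passes from $2^X$ to $X^\omega$, even when all finite powers of $2^X$ have it. The example for countable compactness is Hausdorff, which is the setting of \cite{cao} (see Corollary \ref{hausdorffexample}). The example for pseudocompactness is Tychonoff (see Theorem \ref{tychonoffexample}). For a Tychonoff example with countably compact hyperspace we need an extra hypothesis, which follows from CH or MA (see Theorem \ref{ppointexample}). We do not know whether that hypothesis can be removed.

The main device comes from Medini's work \cite{medini} on products of CLP-compact spaces. There, a recursion of length $\cccc$ prevents pairs of sets from being separated, by gluing finitely many unused ultrafilters into a common limit point, and this is done in such a way that an infinite product still splits into infinitely many clopen pieces. We will use such gluing to make convergence in the hyperspace almost automatic. To keep the space Hausdorff when the gluing is iterated, we will use weak P-points, as Juh\'asz, Shelah, Soukup and Szentmikl\'ossy did in \cite{juhasz}. The resulting spaces will be assembled along a tree. This is an iterated variant of Frol\'{\i}k's one-point extension of a disjoint sum (see \cite{frolik} and Section 4 in \cite{medini}).

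Let $p\in\omega^\ast$. We say that a statement holds \emph{for $p$-many $n$} if the set of $n$ satisfying it belongs to $p$. If $g$ is a function from a member of $p$ into a set $S$, let $g(p)=\{A\subseteq S:g^{-1}[A]\in p\}$. If $S$ is a space, a \emph{$p$-limit} of $g$ is a point to which $g(p)$ converges. We write $p\cong q$ if $q=g(p)$ for some $g$ that is one-to-one on a member of $p$; such a $g$ can be taken to be a permutation of $\omega$. A \emph{weak P-point} is a point $p\in\omega^\ast$ that is not in the closure of any countable subset of $\omega^\ast\setminus\{p\}$. Kunen \cite{kunen} proved in ZFC that there are $2^\cccc$ weak P-points. In particular, there are infinitely many pairwise non-isomorphic ones.

Let $T={}^{<\omega}\omega$. A \emph{template} $\WW$ consists of the following data.
\begin{itemize}
\item A Hausdorff space $W$ in which $\omega$ is a dense set of isolated points.
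\item A partition $\{R_s:s\in T\}$ of $W\setminus\omega$.
\item An ultrafilter $p_s\in\omega^\ast$ for each $s\in T$.
\end{itemize}
Given a template, consider the subspaces $Z_t=W\setminus R_t$ and $Y_t=Z_t\setminus\omega$ of $W$. Notice that $\bigcap_{t\in T}Z_t=\omega$. For $t\in T$, let
$$
X_t=\{b\in{}^\omega\omega:t\subseteq b\}\cup\bigcup_{t\subseteq r\in T}(\{r\}\times Y_r).
$$
Define $\pi_t:X_t\longrightarrow Z_t$ by setting $\pi_t(t,y)=y$ for $y\in Y_t$, and $\pi_t(x)=m$ for $x\in X_{t\conc m}$. The space $X(\WW)$ is the set $X_\varnothing$, with the topology generated by the sets $\pi_t^{-1}[U]$, where $t\in T$ and $U$ is open in $Z_t$. All of our examples will have this form. For $F\subseteq X(\WW)$, we will write $F^t=\pi_t[F\cap X_t]$.

\begin{proposition}\label{basic}
Let $\WW$ be a template and $X=X(\WW)$.
\begin{enumerate}
\item The sets $X_{b\upharpoonright k}$ for $k\in\omega$ form a local base at $b\in{}^\omega\omega$. The sets $\pi_t^{-1}[U]$, where $U$ is an open neighborhood of $y$ in $Z_t$, form a local base at $(t,y)$.
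\item Each $X_t$ is clopen. If $F$ is closed in $X$, then $F^t$ is closed in $Z_t$.
\item The space $X$ is Hausdorff. It is zero-dimensional if $W$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
If $r$ properly extends $t$, then $\pi_t$ is constant on $X_r$. If $r$ and $t$ are incomparable, then $X_r\cap X_t=\varnothing$. Part (1) follows.

Each $X_t$ is open, each $\pi_t$ is continuous, and $X_{t\conc m}=\pi_t^{-1}(m)$. So $X_t$ is closed, by induction on the length of $t$. Let $F$ be closed and let $y$ be in the closure of $F^t$. If $y\in\omega$, then $y\in F^t$ because $y$ is isolated. If $y\in Y_t$, then $(t,y)\in F$ by (1), so again $y\in F^t$.

Given distinct $x,x'\in X$, there is a longest $t$ such that $x,x'\in X_t$. Then $\pi_t(x)\neq\pi_t(x')$, so $x$ and $x'$ have disjoint neighborhoods. The last assertion holds by (1), since $\pi_t^{-1}[U]$ is clopen whenever $U$ is.
\end{proof}

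\section{Finite powers of the hyperspace}

It will be convenient to describe convergence in a hyperspace in a way that allows empty terms.

\begin{definition}
Let $(F_n)_{n\in\omega}$ be a sequence of closed subsets of a space $Z$, and let $p\in\omega^\ast$. Denote by $L_p(F_n)$ the set of all $z\in Z$ such that every neighborhood of $z$ meets $F_n$ for $p$-many $n$. The sequence is \emph{$p$-convergent} if every closed set that meets $F_n$ for $p$-many $n$ also meets $L_p(F_n)$.
\end{definition}

The set $L_p(F_n)$ is always closed. Observe that a sequence is trivially $p$-convergent if $F_n=\varnothing$ for $p$-many $n$, or if $L_p(F_n)=Z$.

\begin{lemma}\label{vietoris}
If $(F_n)$ is a $p$-convergent sequence of non-empty closed subsets of $Z$, then $L=L_p(F_n)$ is non-empty and it is a $p$-limit of $(F_n)$ in $2^Z$.
\end{lemma}
\begin{proof}
The closed set $Z$ meets every $F_n$, so $L\neq\varnothing$. Let $U$ be open. If $U$ meets $L$, then $U$ meets $F_n$ for $p$-many $n$ by the definition of $L$. If $L\subseteq U$, then the closed set $Z\setminus U$ misses $L$, hence $F_n\subseteq U$ for $p$-many $n$.
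\end{proof}

For the rest of this section, fix a template $\WW$ and let $X=X(\WW)$. The next lemma shows that convergence in $X$ can be checked one node at a time.

\begin{lemma}\label{nodes}
Assume that every $Z_t$ is countably compact. Let $(F_n)$ be a sequence of closed subsets of $X$ and let $p\in\omega^\ast$. If $(F_n^t)$ is $p$-convergent in $Z_t$ for every $t\in T$, then $(F_n)$ is $p$-convergent in $X$.
\end{lemma}
\begin{proof}
Let $L=L_p(F_n)$, and let $C\subseteq X$ be a closed set that meets $F_n$ for $p$-many $n$. Consider
$$
S=\{t\in T:C\cap F_n\cap X_t\neq\varnothing\textrm{ for $p$-many }n\},
$$
and notice that $\varnothing\in S$. If there is $b\in{}^\omega\omega$ all of whose initial segments are in $S$, then $b\in C\cap L$ by Proposition \ref{basic}. So we may assume that there is $t\in S$ such that $t\conc m\notin S$ for every $m\in\omega$.

Let $L'=L_p(F_n^t)$, computed in $Z_t$. It is enough to find $y\in C^t\cap L'\cap Y_t$, because then $(t,y)\in C\cap L$. Let $M=C^t\cap L'\cap\omega$. If $M$ is infinite, then it has an accumulation point $y$ in $Z_t$. This point is in $Y_t$ because it is not isolated, and it is in $C^t\cap L'$ because that set is closed.

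Now suppose that $M$ is finite. By the choice of $t$, for $p$-many $n$ the set $(C\cap F_n)^t$ is non-empty and disjoint from $M$. Therefore the closed set $C^t\setminus M$ meets $F_n^t$ for $p$-many $n$. Since $(F_n^t)$ is $p$-convergent, there is $y\in (C^t\setminus M)\cap L'$. The definition of $M$ shows that $y\notin\omega$.
\end{proof}

We will be interested in templates that satisfy one of the following conditions.
\begin{enumerate}
\item[$\Cl$] Whenever $s,t\in T$ are distinct, $(F_n)$ is a sequence of closed subsets of $Z_t$ and $B\subseteq\omega$ is infinite, there is an infinite $B'\subseteq B$ such that $(F_n)$ is $p$-convergent for every $p\cong p_s$ with $B'\in p$.
\item[$\Fin$] The same holds for all sequences of finite subsets of $Z_t$.
\end{enumerate}
Applying either condition to sequences of singletons, we see that it makes every $Z_t$ countably compact.

\begin{lemma}\label{diagonal}
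Assume $\Cl$. Fix $s\in T$, an infinite $B\subseteq\omega$, and countably many sequences, each of which consists of closed subsets of some $Z_t$ with $t\neq s$. Then there is $p\in\omega^\ast$ such that $B\in p$ and all of these sequences are $p$-convergent. For sequences of finite sets, $\Fin$ is enough.
\end{lemma}
\begin{proof}
Choose infinite sets $B\supseteq B_0\supseteq B_1\supseteq\cdots$, where $B_i$ is given by the condition for the $i$-th sequence. Take an infinite $B'\subseteq B$ that is almost contained in every $B_i$. Let $p$ be the image of $p_s$ under a bijection from $\omega$ onto $B'$.
\end{proof}

The lemma takes care of all nodes but one. The point of using a tree is that there is always a node at which nothing needs to be done.

\begin{theorem}\label{finitepowers}
Let $1\leq k<\omega$. If $\Cl$ holds, then $(2^X)^k$ is countably compact. If $\Fin$ holds, then $(2^X)^k$ is feebly compact and $X^k$ is countably compact.
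\end{theorem}
\begin{proof}
Assume $\Cl$, and let $F_{j,n}\in 2^X$ for $j<k$ and $n\in\omega$. Since $T$ is countable, there is an infinite $B\subseteq\omega$ such that each of the sets
$$
\{n\in B:F_{j,n}\cap X_t\neq\varnothing\}\qquad (j<k,\ t\in T)
$$
is either finite or cofinite in $B$. Let $T_j$ be the set of all $t$ for which it is cofinite. Each $T_j$ is closed under initial segments.

Define $s_0\subseteq\cdots\subseteq s_k$ in $T$ as follows. Let $s_0=\varnothing$. If some $r\supseteq s_j$ lies outside $T_j$, let $s_{j+1}$ be such an $r$. Otherwise let $s_{j+1}=s_j$. Put $s=s_k$. Then, for each $j<k$, either $s\notin T_j$ or every extension of $s$ is in $T_j$.

By Lemma \ref{diagonal}, there is $p\in\omega^\ast$ such that $B\in p$ and $(F_{j,n}^t)_{n\in\omega}$ is $p$-convergent for all $j<k$ and $t\neq s$. We claim that the same is true for $t=s$. If $s\notin T_j$, then $F_{j,n}^s=\varnothing$ for $p$-many $n$. Otherwise $s\conc m\in T_j$ for every $m\in\omega$, which gives $\omega\subseteq L_p(F_{j,n}^s)$. Since $\omega$ is dense, $L_p(F_{j,n}^s)=Z_s$. In both cases the claim holds trivially.

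By Lemmas \ref{nodes} and \ref{vietoris}, each sequence $(F_{j,n})_{n\in\omega}$ has a $p$-limit in $2^X$. These limits form a cluster point of the given sequence in $(2^X)^k$. So $(2^X)^k$ is countably compact.

Under $\Fin$, the same argument applies whenever all the sets $F_{j,n}$ are finite, because then so are the sets $F_{j,n}^t$. The $k$-tuples of non-empty finite sets are dense in $(2^X)^k$, so this space is feebly compact. Finally, if $F_{j,n}=\{x_{j,n}\}$, then any point of the non-empty set $L_p(F_{j,n})$ is a $p$-limit of $(x_{j,n})_{n\in\omega}$. Hence $X^k$ is countably compact.
\end{proof}

\section{The countable power}

No condition on the template is needed in this section. The sets $U_n$ below are modeled on those of Section 2 in \cite{medini}, which go back to Comfort \cite{comfort}.

\begin{theorem}\label{countablepower}
Let $\WW$ be a template and $X=X(\WW)$. Then $X^\omega$ has a partition into infinitely many non-empty clopen sets. In particular, $X^\omega$ is neither pseudocompact nor countably compact.
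\end{theorem}
\begin{proof}
Write $T=\{t_i:i\in\omega\}$, and for $n\in\omega$ let
$$
U_n=\{x\in X^\omega:x_i\in X_{t_i\conc n}\textrm{ for all }i\leq n\}.
$$
These sets are non-empty, clopen and pairwise disjoint. It suffices to show that they form a locally finite family, as their union will then be clopen.

Suppose that every neighborhood $N$ of some $x\in X^\omega$ meets infinitely many $U_n$. Then there is $p\in\omega^\ast$ containing all the sets $\{n:N\cap U_n\neq\varnothing\}$. Fix $i\in\omega$ and let $t=t_i$. The $i$-th projection of $U_n$ is contained in the closed set $X_t$ for all $n\geq i$, so $x_i\in X_t$. Let $z_i=\pi_t(x_i)\in Z_t$. If $V$ is an open neighborhood of $z_i$ in $W$ and $n\geq i$, then the neighborhood $\{x'\in X^\omega:x'_i\in\pi_t^{-1}[V\cap Z_t]\}$ of $x$ can meet $U_n$ only if $n\in V$. Therefore $V\cap\omega\in p$. In other words, $z_i$ is a $p$-limit of the inclusion $\omega\longrightarrow W$.

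Since $W$ is Hausdorff, all the $z_i$ are equal to a single point $z$, and $z\in\bigcap_{t\in T}Z_t=\omega$. But then $z$ is isolated, so $\{z\}\in p$. This is impossible, because $p$ is free.
\end{proof}

\section{The construction}

We now produce a template that satisfies $\Cl$. The first property below implies that any two infinite closed subsets of $Z_t$ intersect. Hausdorff spaces of this kind were first obtained in ZFC in \cite{juhasz}.

\begin{theorem}\label{construction}
There is a template such that the following hold for every $s\in T$ and every $p\cong p_s$.
\begin{enumerate}
\item\label{glue} If $D,E\subseteq W$ are infinite, then $\overline{D}\cap\overline{E}\cap R_s\neq\varnothing$.
\item\label{limit} Every one-to-one function from a member of $p$ into $W$ has a $p$-limit in $R_s$.
\item\label{many} If $g_j$ for $j\in\omega$ are such functions and their ranges are pairwise disjoint, then the set of their $p$-limits is infinite.
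\end{enumerate}
\end{theorem}
\begin{proof}
Let $p_s$ for $s\in T$ be pairwise non-isomorphic weak P-points. The underlying set of $W$ will be the ordinal $\cccc$. Let
$$
\UU_s=\{g(p_s):g:\omega\longrightarrow\cccc\textrm{ is one-to-one}\}.
$$
These are pairwise disjoint sets of free ultrafilters on $\cccc$, each of size $\cccc$. In fact, every $D\in[\cccc]^\omega$ belongs to $\cccc$ members of $\UU_s$, as one sees by letting the range of $g$ vary over an almost disjoint family of $\cccc$ infinite subsets of $D$.

List as $(s_\alpha,w_\alpha,D_\alpha,E_\alpha)$, for $\omega\leq\alpha<\cccc$, all quadruples $(s,w,D,E)$ such that $s\in T$, $w\in\UU_s$ and $D,E\in[\cccc]^\omega$. We can arrange that $\alpha\in w_\alpha$ and $D_\alpha\cup E_\alpha\subseteq\alpha$ for every $\alpha$. To do this, start from a list in which each quadruple occurs cofinally often, and replace every offending entry by a fixed quadruple that lives on $\omega$. No quadruple is lost, since countable subsets of $\cccc$ are bounded.

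We define finite sets $K_\alpha$ by recursion on $\alpha\in\cccc\setminus\omega$. At stage $\alpha$, the set $\VV_\alpha=\bigcup_{\omega\leq\beta<\alpha}K_\beta$ has size less than $\cccc$. So we can choose $d_\alpha,e_\alpha\in\UU_{s_\alpha}\setminus\VV_\alpha$ such that $D_\alpha\in d_\alpha$ and $E_\alpha\in e_\alpha$. Let
$$
K_\alpha=\{d_\alpha,e_\alpha,w_\alpha\}\setminus\VV_\alpha.
$$
Put $R_s=\{\alpha\in\cccc\setminus\omega:s_\alpha=s\}$. By construction, $\{K_\alpha:\alpha\in R_s\}$ is a partition of $\UU_s$ into non-empty finite sets, and the set $\alpha$ belongs to every member of $K_\alpha$.

Declare $O\subseteq W$ to be open if $O\in w$ whenever $\alpha\in O\setminus\omega$ and $w\in K_\alpha$. This is a topology in which the points of $\omega$ are isolated and every member of $K_\alpha$ converges to $\alpha$. If $O$ is open and $\alpha\in O\setminus\omega$, then $O\cap\alpha\neq\varnothing$. So the least element of a non-empty open set lies in $\omega$, and $\omega$ is dense.

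Next we show that $W$ is Hausdorff. Let $x,y\in W$ be distinct. Every member of every $K_\alpha$ contains a countable set. Closing off in $\omega$ steps, we obtain a countable set $C$ such that $x,y\in C$, $\omega\subseteq C$, and $C\in w$ for every $w$ in the countable set $K=\bigcup_{\alpha\in C\setminus\omega}K_\alpha$. Regarded as ultrafilters on $C$, the members of $K$ are distinct weak P-points of $\beta C\setminus C$. Hence each $w\in K$ has an element $A_w\subseteq C$ that belongs to no other member of $K$. Enumerate $K$ in type at most $\omega$, and remove from each $A_w$ the finitely many earlier sets and the points $x,y$. This yields pairwise disjoint sets $B_w\in w$ contained in $C\setminus\{x,y\}$.

Call $\alpha\in C\setminus\omega$ a \emph{parent} of $z$ if $z\in B_w$ for some $w\in K_\alpha$. Every point has at most one parent, because the sets $B_w$ are pairwise disjoint and so are the sets $K_\alpha$. The points $x$ and $y$ have no parent. Let $O_x$ consist of $x$ and all its descendants, and define $O_y$ in the same way. Both sets are open. They are disjoint, since the chain of successive parents of a point cannot end both at $x$ and at $y$.

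Thus we have a template. For (\ref{glue}), we may assume that $D$ and $E$ are countable. Pick $\alpha\in R_s$ with $D_\alpha=D$ and $E_\alpha=E$. Both $d_\alpha$ and $e_\alpha$ converge to $\alpha$, so $\alpha\in\overline{D}\cap\overline{E}$. If $g$ is as in (\ref{limit}), then $g(p)\in\UU_s$. So $g(p)\in K_\alpha$ for some $\alpha\in R_s$, and $\alpha$ is the $p$-limit of $g$. In (\ref{many}), the ultrafilters $g_j(p)$ are distinct. Since each $K_\alpha$ is finite, they belong to infinitely many different $K_\alpha$.
\end{proof}

\begin{proposition}\label{starholds}
The template given by Theorem \ref{construction} satisfies $\Cl$.
\end{proposition}
\begin{proof}
Fix distinct $s,t\in T$, a sequence $(F_n)$ of closed subsets of $Z_t$, and an infinite $B\subseteq\omega$. Recall that $R_s\subseteq Z_t$.

First suppose that there is $k\in\omega$ such that $|F_n|=k$ for infinitely many $n\in B$. Then there are an infinite $B'\subseteq B$ and functions $g_j:B'\longrightarrow Z_t$ for $j<k$, each constant or one-to-one, such that $F_n=\{g_j(n):j<k\}$ for $n\in B'$. Let $p\cong p_s$ contain $B'$. By (\ref{limit}), each $g_j$ has a $p$-limit $z_j\in Z_t$, and clearly $z_j\in L_p(F_n)$. If a closed set $C$ meets $F_n$ for $p$-many $n$, then there is $j<k$ such that $g_j(n)\in C$ for $p$-many $n$. Hence $z_j\in C$.

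If there is no such $k$, we can recursively choose $n_0<n_1<\cdots$ in $B$ and pairwise distinct points $z_{j,l}\in F_{n_l}$ for $j\leq l<\omega$. Let $B'=\{n_l:l\in\omega\}$, and define $g_j(n_l)=z_{j,l}$ for $l\geq j$. Let $p\cong p_s$ contain $B'$. The $p$-limits of the $g_j$ belong to $L=L_p(F_n)$, so $L$ is infinite by (\ref{limit}) and (\ref{many}). Now let $C\subseteq Z_t$ be a closed set that meets $F_n$ for $p$-many $n$. If $C$ is finite, then one of its points lies in $F_n$ for $p$-many $n$, hence in $L$. If $C$ is infinite, then (\ref{glue}) gives a point of $R_s$ in the closure of both $C$ and $L$. This point is in $C\cap L$, because both sets are closed in $Z_t$.
\end{proof}

\begin{corollary}\label{hausdorffexample}
There is a Hausdorff space $X$ such that every finite power of $2^X$ is countably compact, while $X^\omega$ is neither countably compact nor pseudocompact.
\end{corollary}
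\begin{proof}
Let $X=X(\WW)$, where $\WW$ is given by Theorem \ref{construction}. Apply Propositions \ref{basic} and \ref{starholds} and Theorems \ref{finitepowers} and \ref{countablepower}.
\end{proof}

\section{Tychonoff examples}

To obtain zero-dimensional spaces, we will take $W$ to be a subspace of $\beta\omega$. Call a sequence in $\beta\omega$ \emph{discrete} if it is one-to-one and its range is a discrete subspace. If $(v_n)$ is discrete, then there are pairwise disjoint sets $A_n\in v_n$. It follows that the map sending $u$ to the $u$-limit of $(v_n)$ is a homeomorphism from $\beta\omega$ onto the closure of $\{v_n:n\in\omega\}$.

The next lemma is a special case of the linearity of the Rudin--Frol\'{\i}k order below a point (see \cite{frolik2} and \cite{rudin}). We include the short proof.

\begin{lemma}[Frol\'{\i}k, Rudin]\label{root}
Let $u$ and $u'$ be weak P-points, and let $(v_n)$ and $(v'_n)$ be discrete sequences in $\beta\omega$. If the $u$-limit of $(v_n)$ equals the $u'$-limit of $(v'_n)$, then $u\cong u'$.
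\end{lemma}
\begin{proof}
Let $V$ and $V'$ be the ranges of the two sequences. The countable sets $V\setminus\overline{V'}$ and $V'\setminus\overline{V}$ are separated, so they have disjoint open neighborhoods. As $\beta\omega$ is extremally disconnected, their closures are disjoint, and the common limit is outside one of these closures. By symmetry, we may assume that $v_n\in\overline{V'}$ for $u$-many $n$. For such $n$, let $w_n\in\beta\omega$ be the point such that $v_n$ is the $w_n$-limit of $(v'_m)$. The $w_n$ are distinct, and their $u$-limit is $u'$. Since $u'$ is a weak P-point, we must have $w_n\in\omega$ for $u$-many $n$. So $n\mapsto w_n$ witnesses that $u\cong u'$.
\end{proof}

Suppose that $\PP_s$ for $s\in T$ are pairwise disjoint non-empty sets of weak P-points, each closed under isomorphism. Choose $p_s\in\PP_s$. Let $R_s$ be the set of all $u$-limits of discrete sequences in $\beta\omega$, where $u$ ranges over $\PP_s$. Then $R_s\subseteq\omega^\ast$, and these sets are pairwise disjoint by Lemma \ref{root}. Letting $W=\omega\cup\bigcup_{s\in T}R_s\subseteq\beta\omega$, we obtain a template, which we call the template \emph{associated} with $(\PP_s)_{s\in T}$.

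\begin{theorem}\label{tychonoffexample}
There is a zero-dimensional Tychonoff space $X$ such that every finite power of $2^X$ is feebly compact (hence pseudocompact) and every finite power of $X$ is countably compact, while $X^\omega$ is not pseudocompact.
\end{theorem}
\begin{proof}
Let the $\PP_s$ be distinct isomorphism classes of weak P-points. By Proposition \ref{basic} and Theorems \ref{finitepowers} and \ref{countablepower}, we only have to verify $\Fin$ for the associated template. So fix distinct $s,t\in T$, a sequence $(F_n)$ of finite subsets of $Z_t$, and an infinite $B\subseteq\omega$. Let $Q=\bigcup_{n\in\omega}F_n$.

We claim that there is an infinite $B_1\subseteq B$ such that every $z\in Q$ satisfies one of the following.
\begin{enumerate}
\item[(a)] Every neighborhood of $z$ meets $F_n$ for all but finitely many $n\in B_1$.
\item[(b)] Some neighborhood of $z$ meets $F_n$ for only finitely many $n\in B_1$.
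\end{enumerate}
Indeed, if (a) fails for a point $z$ and an infinite set of indices, then (b) holds for $z$ and an infinite subset of it. Both alternatives are inherited by almost subsets. Since $Q$ is countable, the claim follows by diagonalization.

Let $Q_0$ be the set of points of $Q$ that satisfy (b). Each of them lies in $F_n$ for only finitely many $n\in B_1$, and each $F_n$ is finite. So there is an infinite $B'\subseteq B_1$ such that the sets $F_n\cap Q_0$ for $n\in B'$ are pairwise disjoint.

Let $p\cong p_s$ contain $B'$, and let $C\subseteq Z_t$ be a closed set such that $A=\{n\in B':C\cap F_n\neq\varnothing\}\in p$. By (a), we have $Q\setminus Q_0\subseteq L_p(F_n)$. So we may assume that $C\cap Q\subseteq Q_0$. Pick $v_n\in C\cap F_n$ for $n\in A$. These points are distinct by the choice of $B'$, and they form a discrete set by (b). Reindexing by $\omega$, we see that their $p$-limit in $\beta\omega$ belongs to $R_s\subseteq Z_t$. Hence it belongs to $C\cap L_p(F_n)$.
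\end{proof}

Two free ultrafilters $p$ and $q$ on $\omega$ are \emph{nearly coherent} if $h(p)=h'(q)$ for some finite-to-one $h,h':\omega\longrightarrow\omega$. Non-isomorphic selective ultrafilters are P-points that are not nearly coherent. Under CH or MA there are $2^\cccc$ selective ultrafilters (see \cite{blass}), so the hypothesis of the next theorem holds.

\begin{theorem}\label{ppointexample}
Assume that there are infinitely many P-points, no two of which are nearly coherent. Then there is a zero-dimensional Tychonoff space $X$ such that every finite power of $2^X$ is countably compact, while $X^\omega$ is not pseudocompact.
\end{theorem}
\begin{proof}
Index countably many of these P-points by $T$, and let $\PP_s$ be the set of all finite-to-one images of the one with index $s$. The sets $\PP_s$ are pairwise disjoint, consist of P-points, and are closed under finite-to-one images. As before, it is enough to verify $\Cl$ for the associated template. Fix distinct $s,t\in T$ and $p\in\PP_s$.

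We claim that every sequence $(v_n)$ in $Z_t$ has a $p$-limit in $Z_t$. Let $z$ be its $p$-limit in $\beta\omega$. We may assume that $v_n\neq z$ for every $n$. Choose a clopen neighborhood $V_n$ of $z$ with $v_n\notin V_n$. Since $p$ is a P-point, there is $A\in p$ such that $\{k\in A:v_k\notin V_n\}$ is finite for every $n$. Therefore $k\mapsto v_k$ is finite-to-one on $A$, and $\{v_k:k\in A\}$ is discrete. So there are a discrete sequence $(v'_m)$ and a finite-to-one $h:\omega\longrightarrow\omega$ such that $v_k=v'_{h(k)}$ for $k\in A$. Then $z$ is the $h(p)$-limit of $(v'_m)$, which shows that $z\in R_s\subseteq Z_t$.

It follows that every sequence $(F_n)$ of closed subsets of $Z_t$ is $p$-convergent. Indeed, if $C$ is closed and $v_n\in C\cap F_n$ for $p$-many $n$, then the $p$-limit of $(v_n)$ belongs to $C\cap L_p(F_n)$. So $\Cl$ holds with $B'=B$.
\end{proof}

We do not know whether there is in ZFC a regular space $X$ such that $2^X$ is countably compact and $X^\omega$ is not. We conclude by showing that subspaces of $\beta\omega$ cannot provide the required template in ZFC. The principle NCF states that for all $p,q\in\omega^\ast$ there is a finite-to-one $h:\omega\longrightarrow\omega$ such that $h(p)=h(q)$. It is consistent with ZFC by \cite{blassshelah}.

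\begin{proposition}
Assume NCF. Then no template with $\omega\subseteq W\subseteq\beta\omega$ satisfies $\Cl$.
\end{proposition}
\begin{proof}
Suppose that such a template exists. Fix a bijection $c$ from the set of non-empty finite subsets of $\omega$ onto $\omega$, and let $A_n=\{c(a):n\in a\}$. Closures will be taken in $\beta\omega$. Fix distinct $s,s'\in T$. By Lemma \ref{diagonal}, there are $p,q\in\omega^\ast$ such that the sequence $(\overline{A_n}\cap Z_t)$ is $p$-convergent for every $t\neq s$ and $q$-convergent for every $t\neq s'$. Choose a finite-to-one $h$ with $h(p)=h(q)$, and let $e(n)=c(h^{-1}(h(n)))$. Then $e(p)=e(q)\in\omega^\ast$, and $e[\omega]\cap A_n=\{e(n)\}$ for every $n$.

Let $t\neq s$. The closed subset $\overline{e[\omega]}\cap Z_t$ of $Z_t$ meets every $A_n$, so it contains a point $z\in L_p(\overline{A_n}\cap Z_t)$. If $A\in z$ and $A\subseteq e[\omega]$, then $A$ meets $A_n$ for $p$-many $n$, which means that $A\in e(p)$. Thus $e(p)=z\in Z_t$. In the same way, $e(q)\in Z_t$ for every $t\neq s'$. So the free ultrafilter $e(p)$ belongs to $\bigcap_{t\in T}Z_t=\omega$, which is absurd.
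\end{proof}

\end{document}
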